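# Affine quotients of supergroups by Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuoka proved that the dur quotient $G/H$ of an affine supergroup is affine if the even part of $H$ is linearly reductive or pro-finite. We give a short proof that uses no structure theory of supergroups. Its main step is one application of Nakayama's lemma. The same step shows that, for algebraic $G$, the quotient is affine whenever the quotient of the even parts is. We also show that this last statement extends to all affine supergroups in positive characteristic, but not in characteristic zero.

## 1. Introduction

Let $k$ be a field of characteristic $\neq2$. Let $G=\operatorname{Sp}A$ be an affine supergroup and $H=\operatorname{Sp}D$ a closed subgroup, given by a surjection $\pi:A\to D$. Their even parts are $\bar G=\operatorname{Sp}\bar A$ and $\bar H=\operatorname{Sp}\bar D$, where $\bar A=A/AA_1$ and $\bar D=D/DD_1$. We call $G$ *algebraic* if $A$ is finitely generated. We write $G/H$ for the dur sheaf of cosets, that is, the quotient sheaf in the faithfully flat topology.

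**Theorem A** ([M, Theorems 1.1 and 1.4, Corollary 1.2]). *Suppose that*

*(a) $\bar H$ is linearly reductive, i.e. $\bar D$ is cosemisimple, or*

*(b) $\bar H$ is pro-finite, i.e. $\bar D$ is a directed union of finite-dimensional Hopf subalgebras.*

*Then $G/H$ is affine and $A$ is a faithfully coflat $D$-comodule. If $G$ is algebraic, then $G/H$ is also the fppf quotient.*

Condition (a) follows the erratum in [M, §6.2]. The reductive case is covered in Remark 6.

**Theorem B** ([M, §6.1], [MZ, Corollary 8.15]). *If $G$ is algebraic, then $G/H$ is affine if and only if $\bar G/\bar H$ is affine.*

### Earlier proofs

Zubkov treated algebraic $G$ with $\bar H$ reductive in positive characteristic [Z1], and quotients by finite supergroups [Z1, Z2].

Masuoka's proof of Theorem A rests on his tensor product decomposition $A\cong\bar A\otimes\wedge(W^A)$, where $W^A$ is the odd cotangent space [M05]. This isomorphism is built from ordered monomials in the dual Hopf superalgebra. It is extended to general $A$ by Zorn's lemma, and it must be chosen compatibly for $G$ and $H$. Case (a) then uses a structure theorem for Hopf modules over a coideal subalgebra. Case (b) has a separate proof, by bosonization and a cofreeness theorem for Hopf algebras of polynomial growth.

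The later treatments by Masuoka–Zubkov [MZ] and Masuoka–Takahashi [MT] concern algebraic $G$, and also use the decomposition. So does the extension to smooth free actions in [MOT]. Coulembier and Sherman [CS] prove Theorem B in more general tensor categories over algebraically closed fields of positive characteristic. They first construct $G/H$ as a scheme, using Frobenius kernels.

### What is new

Our proof rests on one observation. Suppose that $G$ is algebraic and $\bar G/\bar H$ is affine. Then for every $H$-equivariant $A$-module $M$, the canonical map
$$M\longrightarrow \operatorname{Ind}_{\bar H}^H(M/MA_1)$$
is surjective by Nakayama's lemma. This settles the algebraic case of (a) and (b) at once (§3). The general case follows from an explicit square-root formula (§4).

The proof needs no tensor product decomposition, Lie superalgebra, dual Hopf algebra, bosonization, or existence theorem for quotients. It uses two standard propositions, stated in §2 and proved in the Appendix. Apart from formal properties of comodules and flatness, the only result taken on trust is the existence of integrals for an ordinary finite-dimensional Hopf algebra. I keep from [M] the idea of a finite filtration with injective layers. Induction from $\bar H$ to $H$ also appears in the local models of [MT].

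In [M, Theorems 6.1 and 6.2], Theorem B is stated without assuming that $G$ is algebraic. The next result, which to my knowledge is new, shows when that is correct. It is not needed for Theorem A.

**Theorem C.** *For arbitrary affine $G$, if $G/H$ is affine then so is $\bar G/\bar H$. The converse holds if $\operatorname{char}k>2$, and fails over every field of characteristic $0$.*

## 2. Conventions and standard facts

All spaces and modules are $\mathbb Z/2$-graded, and the sign rule is understood. An *$H$-module* is a right $D$-comodule $(V,\rho)$. We view $V\otimes D$ as the space of functions $H\to V$, so that $\rho(v)$ is the function $h\mapsto hv$. Such formulas refer to points with values in arbitrary supercommutative algebras.

The group $H$ acts on $A$ and $D$ by right translation. Thus $\rho(a)=\sum a_{(1)}\otimes\pi(a_{(2)})$, and the antipode axiom gives
$$1\otimes\pi(a)=\sum (Sa_{(1)}\otimes1)\,\rho(a_{(2)}). \tag{1}$$

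We use the following formal facts. Their proofs in [J, Part I, Chapter 3] are unaffected by the grading; see also [MZ, §2].

* Let $L\subset H$ be a closed subgroup and $N$ an $L$-module. Then $L$ acts on $N\otimes D$ by
$$(s*f)(h)=s\,f(s^{-1}h).$$
The invariants, with $H$ acting by right translation, form $\operatorname{Ind}_L^HN$. Induction is right adjoint to restriction, so it preserves injectives. For $L=H$, evaluation at $1$ is an isomorphism $\operatorname{Ind}_H^HN\to N$ with inverse $\rho$.
* The injective $H$-modules are the direct summands of the modules $V\otimes D$ with $V$ trivial. The tensor product of an injective module with any module is injective.
* A module $E$ is injective if and only if $\operatorname{Hom}_H(-,E)$ is exact on finite-dimensional modules. This is also equivalent to $E$ being coflat.

A *Hopf module for $(G,H)$* is an $H$-module $M$ that is also a right $A$-module, with $h(ma)=(hm)(ha)$.

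The next proposition is the usual affineness criterion. It is due to Cline–Parshall–Scott, Oberst, Takeuchi and Doi [CPS, O, T, Do], and in the super case to [Z1, MZ]. The proof in [M] starts from this criterion too.

**Proposition 1.** *Put $B=A^H$. The following are equivalent.*

1. *$A$ is an injective $H$-module.*
2. *Every Hopf module is an injective $H$-module.*
3. *The functor $M\mapsto M^H$ is exact on Hopf modules.*
4. *$A$ is faithfully flat over $B$, and the map $A\otimes_BA\to A\otimes D$, $a\otimes a'\mapsto\rho(a)(a'\otimes1)$, is bijective.*
5. *$G/H$ is affine.*

*If they hold, then $\pi:A\to D$ splits as a map of $H$-modules, and $A$ is faithfully coflat. If in addition $G$ is algebraic, then $G/H$ is the fppf quotient.*

When these conditions hold, we say that $H$ is *exact* in $G$. The second standard fact concerns ordinary group schemes only.

**Proposition 2.** *If $G$ is purely even and $H$ is linearly reductive or finite, then $H$ is exact in $G$.*

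## 3. The main step

If $G$ is algebraic, then $A$ has finitely many odd generators, so $A_1^n=0$ for large $n$.

**Theorem 3.** *Suppose that $A_1^n=0$ for some $n$. If $\bar H$ is exact in $\bar G$, then $H$ is exact in $G$.*

*Proof.* Let $M$ be a Hopf module for $(G,H)$. Then $\bar M=M/MA_1$ is a Hopf module for $(\bar G,\bar H)$, so it is $\bar H$-injective. Hence
$$C=\operatorname{Ind}_{\bar H}^H\bar M$$
is $H$-injective. We claim that the canonical $H$-map
$$\eta:M\to C,\qquad \eta(m)(h)=\overline{hm},$$
is surjective.

Put $F=\bar M\otimes D$. With $\bar A$ acting on $\bar M$ and $\bar H$ acting by $*$, this is a Hopf module for $(\bar G,\bar H)$, and $F^{\bar H}=C$. Let $A$ act on $F$ by
$$(f\cdot a)(h)=f(h)\,\overline{ha}.$$
This is multiplication by the image $\bar\rho(a)$ of $\rho(a)$ in $\bar A\otimes D$. It commutes with the actions of $\bar A$ and $\bar H$. So $C$ is an $A$-submodule of $F$, and $\eta$ is $A$-linear.

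The set $\bar\rho(A_1)$ generates the ideal $\bar A\otimes DD_1$ of $\bar A\otimes D$. Indeed, it lies in $\bar A\otimes D_1$ by parity. Conversely, take $a$ odd in (1) and reduce the first tensor factor modulo $AA_1$. Only terms with $a_{(1)}$ even, hence $a_{(2)}$ odd, survive. So $1\otimes D_1$ lies in the ideal generated by $\bar\rho(A_1)$.

We therefore have an exact sequence of Hopf modules for $(\bar G,\bar H)$,
$$F\otimes A_1\xrightarrow{\ f\otimes a\,\mapsto\, f\cdot a\ }F\longrightarrow\bar M\otimes\bar D\longrightarrow0,$$
in which $A_1$ is only a multiplicity space. By hypothesis it stays exact on taking $\bar H$-invariants:
$$C\otimes A_1\longrightarrow C\xrightarrow{\ f\,\mapsto\, f(1)\ }\bar M\longrightarrow0 .$$
Since $\eta(m)(1)=\bar m$, this gives $C=\eta(M)+CA_1$. Iterating, $C=\eta(M)+CA_1^n=\eta(M)$. This proves the claim.

We now show that $M$ is $H$-injective, by induction on the least $r$ with $MA_1^r=0$. The case $r=0$ is trivial. For $r>0$, the Hopf submodule $\ker\eta$ lies in $MA_1$, again because $\eta(m)(1)=\bar m$. It is thus killed by $A_1^{r-1}$, and is injective by induction. Hence $M\cong\ker\eta\oplus C$ is injective. ∎

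Together with Propositions 1 and 2, this proves Theorem A for algebraic $G$. It also proves the "if" part of Theorem B.

## 4. Arbitrary affine supergroups

Write $A$ as a directed union of finitely generated Hopf subalgebras $A_\alpha$. Put $D_\alpha=\pi(A_\alpha)$, $G_\alpha=\operatorname{Sp}A_\alpha$ and $H_\alpha=\operatorname{Sp}D_\alpha$.

**Lemma 4.** *If each $H_\alpha$ is exact in $G_\alpha$, then $H$ is exact in $G$.*

*Proof.* Let $V\subset W$ be finite-dimensional $H$-modules, and let $f:V\to A$ be an $H$-map. For large $\alpha$ we have $\rho(W)\subset W\otimes D_\alpha$ and $f(V)\subset A_\alpha$. Since $A_\alpha$ is $H_\alpha$-injective, $f$ extends to $W$. ∎

It remains to see that the hypotheses on $\bar H$ pass to $\bar H_\alpha$. In [M] this is deduced from the tensor product decomposition. We instead imitate the polar decomposition of matrices, with the parity automorphism in the role of the Cartan involution.

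**Lemma 5.** *If $D'\subset D$ is a Hopf subalgebra, then $\overline{D'}\to\bar D$ is injective.*

*Proof.* Put $J=DD_1$. For a supercoalgebra $Q$, consider the convolution algebra of even linear maps $Q\to D$. Let $U(Q)$ be the set of its elements $1+x$ with $x(Q)\subset J$. Finite subsets of $J$ generate nilpotent ideals, so such an $x$ is nilpotent on each finite-dimensional subcoalgebra. Power series in $x$ therefore make sense. It follows that $U(Q)$ is a group in which each element has a unique square root, namely $\sum_n\binom{1/2}{n}x^n$. The coefficients lie in $\mathbb Z[1/2]$.

Take $Q=D$. Write $f^\sigma=f\circ\sigma$, where $\sigma(d)=(-1)^{|d|}d$. This is an involutive automorphism of the convolution algebra. In that algebra put
$$g=\mathrm{id}_D,\qquad u=g^{-1}g^\sigma\in U(D),\qquad v=\sqrt u,\qquad r_D=gv .$$
The elements $g$ and $u$ lie in the group $H(D)$ of algebra maps $D\to D$. So does $v$. Indeed $v(1)=1$, and if $\mu$ is the multiplication of $D$, then $v\circ\mu$ and $\mu\circ(v\otimes v)$ are both square roots of $u\circ\mu$ in $U(D\otimes D)$, so they are equal. Hence $r_D$ is an algebra map.

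From $u^\sigma=u^{-1}$ we get $v^\sigma=v^{-1}$, and so $r_D^\sigma=guv^{-1}=r_D$. This says that $r_D$ kills $D_1$. Thus
$$r_D(J)=0,\qquad r_D\equiv\mathrm{id}_D \pmod J .$$
By its formula, $r_D$ restricts to $r_{D'}$ on $D'$. So if $d\in D'\cap J$, then $r_{D'}(d)=0$, and $d=d-r_{D'}(d)\in D'D'_1$. ∎

**Proof of Theorem A.** By Lemma 5, $\bar D_\alpha$ is a finitely generated Hopf subalgebra of $\bar D$. It is therefore cosemisimple in case (a) and finite-dimensional in case (b). By Proposition 2, $\bar H_\alpha$ is exact in $\bar G_\alpha$. By Theorem 3, $H_\alpha$ is exact in $G_\alpha$. By Lemma 4, $H$ is exact in $G$. All the assertions now follow from Proposition 1. ∎

**Remark 6.** The same proof works when $\bar H$ is reductive, which was the original wording of (a). Then each $\bar H_\alpha$ is reductive. In place of Proposition 2, use the classical theorem that over an algebraically closed field a reductive subgroup of $GL_n$ is exact [CPS]. It applies because condition 3 can be checked after extending $k$, and because an embedding $\bar G_\alpha\subset GL_n$ makes every Hopf module for $(\bar G_\alpha,\bar H_\alpha)$ a Hopf module for $(GL_n,\bar H_\alpha)$.

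## 5. Complement: the exact range of Theorem B

This section proves Theorem C. Its first part also completes Theorem B.

### 5.1. If $G/H$ is affine, so is $\bar G/\bar H$

Every group is exact in itself, so Theorem 3 shows that $\bar G_\alpha$ is exact in $G_\alpha$. By Lemmas 4 and 5, $\bar G$ is exact in $G$. In particular, $\bar A$ is a direct summand of $A$ as a $\bar G$-module.

Likewise $\bar H$ is exact in $H$. So $D$, and hence every injective $H$-module, is $\bar H$-injective. If $A$ is $H$-injective, then $A$ and its summand $\bar A$ are therefore $\bar H$-injective. ∎

### 5.2. The converse in characteristic $p>2$

Let $(-)^{(p)}$ denote base change along the Frobenius map of $k$. The $p$-th power map of $A_0$ is additive and kills $A_1^2$. It thus induces a Hopf algebra map $\mathrm{Fr}:\bar A^{(p)}\to A$, natural in $A$. Put $P=\bar H^{(p)}$, and embed $H$ in $G\times P$ by $h\mapsto(h,\mathrm{Fr}\,h)$.

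We first show that $H$ is always exact in $G\times P$. By Lemmas 4 and 5 and Theorem 3, we may assume for this that $G$ is algebraic and purely even. Then the kernel $N$ of $H\to P$ is finite, and the image $L=H/N$ has the same dimension as $P$. The quotient $P/L$ is a scheme of finite type [DG, III, §3, 5.4] of dimension zero, so it is affine.

For a Hopf module $M$ for $(G\times P,H)$, we have $M^H=(M^N)^L$. The functor $M\mapsto M^N$ is exact by Proposition 2. Its values are Hopf modules for $(P,L)$, on which taking $L$-invariants is exact. So $H$ is exact in $G\times P$.

Now let $G$ be arbitrary, with $\bar G/\bar H$ affine. Since $\bar A$ is injective, there is an $\bar H$-map $\phi:\bar D\to\bar A$ with $\phi(1)=1$. The $H$-map
$$A\otimes\bar D^{(p)}\to A,\qquad a\otimes d\mapsto a\,\mathrm{Fr}(\phi^{(p)}(d)),$$
is a retraction of $a\mapsto a\otimes1$. Its source is $H$-injective by the above, so $A$ is $H$-injective. ∎

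### 5.3. A counterexample in characteristic $0$

Let $K$ be the algebraic supergroup whose $R$-points are the $4\times4$ matrices
$$\begin{pmatrix}1&\xi&z\\0&x&\zeta\\0&0&1\end{pmatrix},$$
where $x\in SL_2(R_0)$, $z\in R_0$, and $\xi$, $\zeta$ are a row and a column with entries in $R_1$. Its even part is $SL_2\times\mathbb G_a$. Let $T\subset K$ be the subgroup of matrices
$$1+tE_{23}+zE_{14}+\beta E_{13}+\beta'E_{24}\qquad(t,z\in R_0,\ \ \beta,\beta'\in R_1).$$
All four coordinates are additive on $T$. Put
$$G=\prod_{n\ge1}K,\qquad H=\Big\{(q_n)\in\prod_{n\ge1}T:\ t(q_n)=z(q_{n+1})\text{ for all }n\Big\}.$$
The homomorphism $\bar G\to\prod\mathbb G_a$ given by the $z$-coordinates restricts to an isomorphism on $\bar H$. Hence $\bar G/\bar H\cong\prod SL_2$ is affine.

Suppose that $G/H$ were affine. Then there is an $H$-map $\phi:D\to A$ with $\phi(1)=1$. Let $z_1\in D$ be the additive function $(q_n)\mapsto z(q_1)$. The function $f=\phi(z_1)$ satisfies
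$$f(gh)=f(g)+z_1(h)\qquad(g\in G,\ h\in H). \tag{2}$$
It depends only on the first $m$ factors of $G$, for some $m\geq1$.

Let $\Lambda$ be the exterior algebra on $\theta_1,\theta_1',\dots,\theta_m,\theta_m'$. Put $c_{m+1}=1$ and $c_n=\theta_n\theta_n'c_{n+1}$ for $n\le m$. Then $c_1\neq0$. Define $u\in SL_2^m(\Lambda_0)$ and $\gamma\in K^m(\Lambda)$ by
$$u_n=1+c_{n+1}E_{23},\qquad \gamma_n=1+\theta_nE_{12}-\theta_n'E_{34}.$$
Matrix multiplication gives
$$\gamma_nu_n\gamma_n^{-1}=1+c_{n+1}\big(E_{23}+\theta_nE_{13}+\theta_n'E_{24}\big)+c_nE_{14}.$$
This is a point of $T$ with $t=c_{n+1}$ and $z=c_n$. So $h=(\gamma u\gamma^{-1},\,1+E_{14},\,1,1,\dots)$ lies in $H(\Lambda)$, and $z_1(h)=c_1$.

Define $\Phi\in k[SL_2^m]\otimes\Lambda_0$ by $\Phi(x)=f(x\gamma^{-1})$. By (2),
$$\Phi(xu)=f(x\gamma^{-1}\cdot\gamma u\gamma^{-1})=\Phi(x)+c_1 .$$
In characteristic $0$ the group $SL_2^m$ is linearly reductive. So $k[SL_2^m]$ has a translation-invariant linear form with value $1$ at the constant function $1$. Extend this form $\Lambda_0$-linearly and apply it to the last equation. We get $c_1=0$, a contradiction. ∎

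The proof in [M, §6.1] uses the nilpotence of an ideal, which holds for algebraic $G$. The example shows that the general case cannot be reduced to that one.

## Appendix: proofs of the standard facts

Nothing here is new. The proofs are included to make the proof of Theorem A self-contained.

**Proof of Proposition 1.**

*1 ⇒ 2* (Doi's argument). The $H$-module $M\otimes A$ is injective, and multiplication retracts it onto $M=M\otimes1$.

*2 ⇒ 3.* Every short exact sequence of Hopf modules splits over $H$.

*3 ⇒ 4.* Let $M$ be a Hopf module. Make $M\otimes D$ a Hopf module, with $A$ acting on $M$ and $H$ acting by $*$. The map
$$M\otimes A\to M\otimes D,\qquad m\otimes a\mapsto(m\otimes1)\rho(a),$$
is a map of Hopf modules when the tensor factor $A$ is treated as a multiplicity space. It is surjective by (1). Taking invariants shows that multiplication $M^H\otimes A\to M$ is surjective.

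So every Hopf module has a presentation by free Hopf modules $V\otimes A$, with $V$ trivial. The adjoint functors $-\otimes_BA$ and $(-)^H$ are right exact, and they exchange $V\otimes B$ and $V\otimes A$. They are therefore inverse equivalences between $B$-modules and Hopf modules. In particular $-\otimes_BA$ is exact and faithful. The map in condition 4 is the counit at the Hopf module $A\otimes D$, whose invariants are $\rho(A)$.

*4 ⇒ 1.* Let $H$ act on the first factor of $A\otimes_BA$, and on $A\otimes D$ by right translation on $D$. For finite-dimensional $V$, flatness gives
$$\operatorname{Hom}_H(V,A)\otimes_BA\cong\operatorname{Hom}_H(V,A\otimes_BA)\cong\operatorname{Hom}_H(V,A\otimes D)\cong\operatorname{Hom}_k(V,A),$$
where maps of both parities are allowed. The right side is exact in $V$. By faithful flatness, so is $\operatorname{Hom}_H(V,A)$.

*4 ⇔ 5.* Condition 4 says that $G\to\operatorname{Sp}B$ is a covering with kernel pair $G\times H$. Hence $G/H=\operatorname{Sp}B$.

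Conversely, suppose that $Y=G/H$ equals $\operatorname{Sp}B'$. Then $G\times_YG\cong G\times H$, and $G\to Y$ acquires a section after some faithfully flat affine base change $Y'\to Y$. Thus $G\times_YY'\cong Y'\times H$. By descent, $A$ is faithfully flat over $B'$, and $B'=B$.

*The last assertions.* The Hopf module $\ker\pi$ is injective, so $\pi$ splits. Thus $A$ is coflat and has $D$ as a summand, so it is faithfully coflat, on graded and ungraded comodules alike.

If $A$ is finitely generated, it is Noetherian. Then $B$ is Noetherian too, since $\mathfrak bA\cap B=\mathfrak b$ for every ideal $\mathfrak b$ of $B$. So $A$ is finitely presented over $B$, and $G\to\operatorname{Sp}B$ is an fppf covering. ∎

**Proof of Proposition 2.** If $H$ is linearly reductive, every $H$-module is injective.

For finite $H$ we use the trace argument of Kreimer and Takeuchi [KT]. By Larson and Sweedler [LS], the finite-dimensional Hopf algebra $D$ has integrals $\lambda\in D^*$ and $e\in D$ satisfying
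$$\sum d_{(1)}\lambda(d_{(2)})=\lambda(d)1,\qquad ed=\varepsilon(d)e,\qquad\lambda(e)=1 .$$
The first identity shows that $\tau=(\mathrm{id}\otimes\lambda)\rho$ maps every $H$-module into its invariants. Choose $a\in A$ with $\pi(a)=e$. Multiplying (1) by $\rho(x)$ and applying $\mathrm{id}\otimes\lambda$ gives
$$x=\sum S(a_{(1)})\,\tau(a_{(2)}x)\qquad(x\in A).$$
So $A$ is a finitely generated faithful $B$-module, and the ideal $\tau(A)$ of $B$ satisfies $A\,\tau(A)=A$. By Nakayama's lemma, $\tau(c)=1$ for some $c\in A$.

Now let $M\to M''$ be a surjection of Hopf modules. If $m\in M$ lifts an invariant $m''$, then the invariant $\tau(mc)$ lifts $m''\tau(c)=m''$. So condition 3 holds. ∎

## References

[CPS] E. Cline, B. Parshall, L. Scott, *Induced modules and affine quotients*, Math. Ann. 230 (1977), 1–14.

[CS] K. Coulembier, A. Sherman, *Homogeneous spaces in tensor categories*, arXiv:2505.04848.

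[DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, Masson and North-Holland, 1970.

[Do] Y. Doi, *On the structure of relative Hopf modules*, Comm. Algebra 11 (1983), 243–255.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KT] H. F. Kreimer, M. Takeuchi, *Hopf algebras and Galois extensions of an algebra*, Indiana Univ. Math. J. 30 (1981), 675–692.

[LS] R. G. Larson, M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969), 75–94.

[M] A. Masuoka, *Affineness of some quotient dur sheaves of a super affine group*, arXiv:1001.4839.

[M05] A. Masuoka, *The fundamental correspondences in super affine groups and super formal groups*, J. Pure Appl. Algebra 202 (2005), 284–312.

[MOT] A. Masuoka, T. Oe, Y. Takahashi, *Torsors in super-symmetry*, J. Noncommut. Geom., doi:10.4171/JNCG/603; arXiv:2101.03461.

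[MT] A. Masuoka, Y. Takahashi, *Geometric construction of quotients $G/H$ in supersymmetry*, Transform. Groups 26 (2021); arXiv:1808.05753.

[MZ] A. Masuoka, A. N. Zubkov, *Quotient sheaves of algebraic supergroups are superschemes*, J. Algebra 348 (2011); arXiv:1007.2236.

[O] U. Oberst, *Affine Quotientenschemata nach affinen, algebraischen Gruppen und induzierte Darstellungen*, J. Algebra 44 (1977), 503–538.

[T] M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra 60 (1979), 452–471.

[Z1] A. N. Zubkov, *Affine quotients of supergroups*, Transform. Groups 14 (2009), 713–745.

[Z2] A. N. Zubkov, *On quotients of affine superschemes over finite supergroups*, J. Algebra Appl. 10 (2011), 391–408.
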